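\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\veps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Perturbations with Prescribed Directions and Minimal Indices]{Rank-One Perturbations with Prescribed Directions and Minimal Indices of Matrix Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kronecker form of a singular matrix pencil under a generic combination of prescribed rank-one perturbations. The basic case is a pencil with a given zero pattern. Its Jordan structure and the sums of its minimal indices are known to be determined by bipartite matchings. We show that finding the individual minimal indices is polynomial-time equivalent to deciding whether an arbitrary symbolic determinant vanishes. The same holds for the generic controllability index and for structural output controllability, even with one input.

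On the other hand, we prove that an isoperimetric constant of the pattern determines the largest column minimal index up to a logarithmic factor, and that this factor is sharp. For pencils of full row rank without eigenvalues, minimum cuts give two-sided estimates for the whole distribution of the indices.
\end{abstract}

\maketitle

\section{Introduction}

Let $E,F\in\C^{r\times c}$. The solutions of the differential-algebraic equation $E\dot x=Fx$ are described by the Kronecker canonical form of the pencil
\[
P(s)=sE-F.
\]
Besides Jordan blocks, this form contains singular blocks, whose sizes are the column and row minimal indices. The column minimal indices measure the lengths of the singular chains of the linear relation $R=E^{-1}F$. For the pencil of a controllable system $\dot x=Ax+Bu$ they are the controllability indices.

Singular chains change the perturbation theory considerably. Let $N(\cdot)$ denote the kernel of a relation. Leben, Mart\'{\i}nez Per\'{\i}a, Philipp, Trunk and Winkler \cite{LMPTW} proved that a $p$-dimensional perturbation changes
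\begin{equation}\label{e:weyr}
\dim\frac{N(R^{j+1})}{N(R^j)}
\end{equation}
by at most $(j+1)p$, whereas the bound for operators is $p$. All Kronecker forms that can result from one rank-one perturbation are described in \cite{BR20,DS20}, and perturbations of higher rank of full rank pencils are treated in \cite{DS23}. The generic effect of low rank perturbations on singular pencils is studied in \cite{DD07,HMP}. In these generic results the directions of the perturbation are free to vary.

In applications the directions are usually dictated by the model. Inserting a capacitor into a circuit, for instance, is a rank-one perturbation in which only the capacitance is free, cf.\ \cite{GT21}. This leads to the question for the Kronecker form of
\begin{equation}\label{e:family}
P_0+x_1Q_1+\dots+x_qQ_q,
\end{equation}
where $P_0$ and the rank-one pencils $Q_i$ are given and the numbers $x_i$ are generic. The basic case arises when $P_0=0$ and each $Q_i$ affects one entry of $E$ or of $F$. Then \eqref{e:family} is the generic pencil with a given zero pattern.

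In this case the rank and the Jordan structure are determined by weighted bipartite matchings, see \cite{Mu00}. Iwata and Shimizu \cite{IS07} obtained the sum of the column minimal indices and the sum of the row minimal indices in the same way, and Iwata and Takamatsu \cite{IT17} extended this to a class of pencils with a constant part. The individual minimal indices were left undetermined.

The same gap appears in the theory of structured systems, which is surveyed in \cite{DCW03}. Graph criteria give generic controllability \cite{Lin74} and the generic dimension of the controllable subspace \cite{Ho80}. For the generic rank of
\begin{equation}\label{e:kalman}
\cK_t=[B,AB,\dots,A^{t-1}B]
\end{equation}
with a prescribed $t$, disjoint paths in the time-expanded graph give an upper bound, which need not be attained \cite{Po92}. Murota and Poljak \cite{MP90} met a similar obstacle for output controllability, that is, for the independence of prescribed rows of $\cK_t$ when $t$ is large. We are not aware of a solution of either problem.

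Here we determine the complexity of these three problems. The point of comparison is \emph{symbolic determinant identity testing} (SDIT): decide whether the determinant of a matrix of affine forms with integer coefficients vanishes identically. This problem goes back to Edmonds \cite{Ed67}. It is easily solved by a random substitution, and its derandomization is a central question of complexity theory. Our first main result consists of Theorems \ref{t:universal} and \ref{t:equiv} and their consequences.
\begin{itemize}
\item[(i)] From any square symbolic matrix of corank $\nu$ one can construct, in polynomial time, a zero pattern whose generic pencil has the Kronecker form
\[
L_k^{\oplus\nu}\oplus L_{k+1}^{\oplus(m-2\nu)}\oplus L_{k+2}^{\oplus\nu}.
\]
The numbers $k$ and $m$ are given by the construction, and $L_\veps$ is the singular block with column minimal index $\veps$.
\item[(ii)] The generic minimal indices of \eqref{e:family}, the generic controllability index and single-input structural output controllability are each polynomial-time equivalent to SDIT.
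\item[(iii)] No criterion in terms of vertex-disjoint paths, in an auxiliary graph of any size, describes structural output controllability.
\end{itemize}
By (ii) and a theorem of Kabanets and Impagliazzo \cite{KI04}, any efficiently checkable Hall-type criterion for these problems would imply circuit lower bounds. Statement (iii) is unconditional.

The second main result, Theorem \ref{t:main}, shows that the order of magnitude of the indices is nevertheless combinatorial. We state it here for a generic controllable system with $n$ states and $m$ inputs. For a set $Y$ of states let $\partial Y$ be the set of states and inputs outside $Y$ that have an edge into $Y$, and put
\[
d=\max_{Y\neq\emptyset}\frac{|Y|}{|\partial Y|},\qquad
\Phi(t)=\max_Y\big(|Y|-t|\partial Y|\big),\qquad
\Lambda=\lceil\log_2(m+1)\rceil.
\]
Then the controllability index $\mu$ satisfies
\begin{equation}\label{e:cheeger}
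d\le\mu\le4(d+1)\Lambda,
\end{equation}
and for all integers $t\ge0$,
\[
\Phi(t)\le n-\rank\cK_t,\qquad n-\rank\cK_{(8t+4)\Lambda}\le2\Phi(t).
\]
The lower bounds are simple dimension counts. The upper bounds say that narrow cuts are, up to the factor $\Lambda$, the only reason for long singular chains. A version of \eqref{e:cheeger} holds for every zero pattern of a pencil.

Sections \ref{s:short} and \ref{s:main} contain the proof of these estimates. We differentiate kernel vectors with respect to the parameters, an idea familiar from the Grauert--M\"ulich theorem on vector bundles, see \cite{OSS80}. In Section \ref{s:sharp} we show that the logarithm in \eqref{e:cheeger} cannot be removed. Sections \ref{s:det} and \ref{s:exact} prove (i)--(iii). In Section \ref{s:rel} we return to the quantity \eqref{e:weyr}.

\section{Preliminaries}\label{s:prelim}

Let $S=\C[z,w]$, and let $S_t$ be the space of forms of degree $t$, with $S_t=\{0\}$ for $t<0$. We write pencils in the homogeneous form $P=zE-wF$. By Kronecker's theorem \cite[Chapter XII]{G59}, constant invertible row and column operations transform $P$ into a direct sum of Jordan blocks, blocks $L_\veps$ and transposed blocks $L_\eta^\top$. Here $L_\veps$, $\veps\ge0$, is the $\veps\times(\veps+1)$ pencil with the columns
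\[
ze_i-we_{i-1},\quad i=0,\dots,\veps,\qquad\text{where } e_{-1}=e_\veps=0 .
\]
The Jordan blocks at $0$ and at $\infty$ are $zI-wJ$ and $zJ-wI$, respectively, with $J$ nilpotent. In contrast to \cite{LMPTW}, we call a point of $\C\cup\{\infty\}$ an \emph{eigenvalue} only if it carries a Jordan block. Full row rank always refers to the field $\C(z,w)$.

The sizes $\veps_1,\dots,\veps_m$ of the blocks $L_\veps$ are the \emph{column minimal indices}. With $a_+=\max\{a,0\}$ we put
\[
\mu=\max_i\veps_i,\qquad D(t)=\sum_{i=1}^m(\veps_i-t)_+ .
\]
Row minimal indices are reduced to these by transposition and will not be discussed separately.

A \emph{kernel vector of degree $t$} is a vector $\varphi\in S_t^c$ with $P\varphi=0$. The kernel of $P$ in $S^c$ is a free module with a basis of degrees $\veps_1,\dots,\veps_m$. Hence
\begin{equation}\label{e:ker}
\dim\{\varphi\in S_t^c:P\varphi=0\}=\sum_{i=1}^m(t+1-\veps_i)_+ .
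\end{equation}
We also use the graded module
\[
\cC(P)=S^r/PS^c,
\]
which is generated by the unit vectors $e_a$ in degree zero. It is the direct sum of the corresponding modules of the Kronecker blocks of $P$.

\begin{lem}\label{l:blocks}
The following statements hold.
\begin{itemize}
\item[\rm(i)] The part of degree $t\ge0$ of $\cC(L_\veps)$ can be identified with the dual space $S_{\veps-1-t}^*$, in such a way that $(f\xi)(p)=\xi(fp)$ for forms $f$. In particular it has dimension $(\veps-t)_+$, and a non-zero form of degree $g$ maps it onto the part of degree $t+g$.
\item[\rm(ii)] Let $P$ be a Jordan block at $0$ or $\infty$. If $\cC(P)_0$ is spanned by elements each of which is annihilated by a non-zero form of degree $h$, then $(zw)^h\cC(P)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Send $e_i$ to the functional that extracts the coefficient of $z^iw^{\veps-1-i}$. The columns of $L_\veps$ are sent to zero, so we obtain a homomorphism from $\cC(L_\veps)$ to $\bigoplus_{t\ge0}S^*_{\veps-1-t}$. On the latter module, multiplication by a non-zero form is the transpose of an injective map, and therefore surjective. Thus the homomorphism is onto. It is bijective since, by \eqref{e:ker},
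\[
\dim\cC(L_\veps)_t=\veps(t+1)-(\veps+1)t+(t-\veps)_+=(\veps-t)_+ .
\]

(ii) By symmetry let $P=zI-wJ$. Then $\cC(P)=\C[w]\otimes\C^r$, and $z$ acts as $wJ$. If $f\in S_h$ is non-zero and annihilates $u\in\C^r$, then $f(J,1)u=0$. The matrix $f(J,1)$ is the product of an invertible matrix and a power $J^a$ with $a\le h$. Hence $J^hu=0$. Such vectors $u$ span $\C^r$, so $J^h=0$.
\end{proof}

We call $P$ \emph{generic} if the non-zero entries of $E$ and $F$, the \emph{parameters}, are algebraically independent over $\Q$. By \eqref{e:ker} the minimal indices depend on the ranks of finitely many matrices that are linear in the parameters. So a generic pencil has the minimal indices shared by all pencils with its zero pattern outside a proper algebraic subset. The generic minimal indices of \eqref{e:family} are understood in the same sense.

The pattern is recorded in a bipartite graph. Row $a$ and column $b$ are joined by an \emph{$E$-edge} if $E_{ab}\ne0$ and by an \emph{$F$-edge} if $F_{ab}\neq0$. In either case they are called \emph{adjacent}. For a set $Y$ of rows let $\Gamma(Y)$ be the set of columns adjacent to some row in $Y$, and put
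\[
P_Y=P[Y,\Gamma(Y)],\qquad m(Y)=|\Gamma(Y)|-|Y|.
\]
Here $P[Z,W]$ is the submatrix with rows $Z$ and columns $W$. It is generic if $P$ is. For $Y'\subset Y$, deletion of coordinates induces a surjection $\cC(P_Y)\to\cC(P_{Y'})$, whose kernel is generated by the $e_a$ with $a\in Y\setminus Y'$.

Finally, consider a directed graph with $n$ \emph{states} and $m$ \emph{inputs}, in which no edge enters an input. Its \emph{generic system} $(A,B)$ has algebraically independent entries in the positions $(v,u)$ for which $u\to v$ is an edge, and zeros elsewhere. Thus $(A^t)_{vu}$ is the sum of the weights of all walks of length $t$ from $u$ to $v$. The pencil $[zI-wA,\,-wB]$ has full row rank, and it becomes generic when its rows are multiplied by further independent numbers. For this pencil $m(Y)=|\partial Y|$.

The system is controllable if and only if its pencil has no eigenvalues. In that case the matrices \eqref{e:kalman} satisfy
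\begin{equation}\label{e:brun}
\rank\cK_t=\sum_{i=1}^m\min\{\veps_i,t\}=n-D(t),
\end{equation}
see \cite{Ka80}, and $\mu$ is the \emph{controllability index}. For an arbitrary system, a set of states is \emph{output controllable} if the corresponding rows of $\cK_n$ are linearly independent.

\section{Kernel vectors of small degree}\label{s:short}

\begin{defn}
A generic pencil is \emph{wide} if it has no zero row and for every column $b$ there is a kernel vector $\varphi$ with $\varphi_b\ne0$.
\end{defn}

For an arbitrary generic pencil $P$, let $W$ be the set of columns in which some kernel vector is non-zero, and let $Z$ be the set of rows adjacent to $W$. Then $P[Z,W]$ is wide and has the same kernel as $P$, hence the same column minimal indices. We call it the \emph{wide part} of $P$. A column belongs to $W$ if and only if its deletion preserves the rank, that is, if and only if some maximum matching misses it. So the wide part is the horizontal block of the Dulmage--Mendelsohn decomposition, cf.\ \cite{Mu00}.

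\begin{lem}\label{l:derive}
Let $\varphi$ be a kernel vector of a generic pencil $P$. If row $a$ is adjacent to column $b$, then $zw\varphi_b\,e_a=0$ in $\cC(P)$.
\end{lem}

\begin{proof}
Suppose that $E_{ab}\ne0$. The partial derivative with respect to this parameter extends to a derivation $\partial$ of the field $\C$ which vanishes on all other parameters. Applying $\partial$ to the coefficients of $P\varphi=0$ gives
\[
z\varphi_be_a+P\,\partial\varphi=0 .
\]
If $F_{ab}\neq0$, the same argument gives $w\varphi_be_a\in PS^c$.
\end{proof}

The following facts are essentially known \cite{IS07,Mu00}. We include a short proof.

\begin{lem}\label{l:wide}
Let $P$ be wide and let $Y$ be a non-empty set of rows.
\begin{itemize}
\item[\rm(i)] $P$ has full row rank. The pencil $P_Y$ is wide and has $m(Y)\ge1$ column minimal indices.
\item[\rm(ii)] $P$ has no eigenvalues other than $0$ and $\infty$.
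\item[\rm(iii)] Let $\alpha(Y)$ be the least number of $E$-edges, and $\beta(Y)$ the least number of $F$-edges, in a matching that covers $Y$. Then the sum of the column minimal indices of $P_Y$ is
\[
\delta(Y):=|Y|-\alpha(Y)-\beta(Y).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{l:derive}, every $e_a$ is annihilated in $\cC(P)$ by a non-zero form. So $P$ has full row rank. Kernel vectors of $P$ restrict to kernel vectors of $P_Y$. Hence $P_Y$ is wide, has full row rank and has a non-zero kernel.

(ii) Suppose that $y^\top(\lambda E-F)=0$ with $\lambda\ne0$ and $y\ne0$. Let $Y_0$ be the support of $y$, and normalize one entry of $y$ to $1$. For each $b\in\Gamma(Y_0)$, the $b$-th equation expresses one parameter of column $b$ rationally in terms of $\lambda$, $y$ and the other parameters of that column. Thus $|\Gamma(Y_0)|$ parameters are rational functions of the remaining ones and of $|Y_0|$ further numbers. Algebraic independence forces $|\Gamma(Y_0)|\le|Y_0|$, which contradicts (i).

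(iii) By (ii), applied to $P_Y$, the greatest common divisor of the maximal minors of $P_Y$ is a monomial $z^\alpha w^\beta$. Here $\alpha$ and $\beta$ are the total sizes of the Jordan blocks at $0$ and $\infty$. Different matchings contribute different monomials in the parameters, so $\alpha=\alpha(Y)$ and $\beta=\beta(Y)$. Now count the rows in the Kronecker form.
\end{proof}

The next proposition is the key step. If short kernel vectors reach every column, then no long singular block can exist.

\begin{prop}\label{p:short}
Let $P$ be generic without zero rows. Assume that for every column $b$ there is a kernel vector $\varphi$ of degree $j$ with $\varphi_b\ne0$, and put $h=j+2$. Then all column minimal indices of $P$ are smaller than $2h$, and
\[
(zw)^h\,\cC(P)=0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{l:derive}, for every column $b$ there is a non-zero form $f_b\in S_h$ that annihilates $e_a$ for all rows $a$ adjacent to $b$.

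Suppose that the Kronecker form contains a block $L_\veps$ with $\veps\ge2h$. Let $\pi:\cC(P)\to\cC(L_\veps)$ be the corresponding projection, and put $\xi_a=\pi(e_a)\in S^*_{\veps-1}$. Choose a linear form that divides none of the $f_b$, and dehomogenize by setting it equal to $1$. Then $S_t$ becomes the space of polynomials of degree at most $t$ in one variable $s$, and each $f_b$ has degree exactly $h$.

Let $a$ be adjacent to $b$. The functional $\xi_a$ is defined on the polynomials of degree less than $\veps$, and it vanishes on the multiples of $f_b$ among them. Therefore
\[
\xi_a^b(p):=\xi_a(p\bmod f_b)
\]
extends $\xi_a$ to $\C[s]$. If $a$ is also adjacent to $b'$, then $\xi_a^b-\xi_a^{b'}$ vanishes on the ideal generated by $f_bf_{b'}$. It also vanishes on all polynomials of degree less than $2h$, because $2h\le\veps$. Hence it is zero. We have thus found an extension $\widehat\xi_a$ of $\xi_a$ to $\C[s]$ that vanishes on the multiples of $f_b$ for \emph{every} $b$ adjacent to $a$.

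For a column $b$ consider the functional
\[
p\mapsto\sum_a\widehat\xi_a(P_{ab}\,p)
\]
on $\C[s]$. It vanishes on the multiples of $f_b$. It also vanishes if $\deg p\le\veps-2$, since $\sum_aP_{ab}e_a=0$ in $\cC(P)$. As $\veps-2\ge h-1$, it is zero. Consequently the functional
\[
\Xi(q)=\sum_a\widehat\xi_a(q_a),\qquad q\in\C[s]^r,
\]
vanishes on $P\,\C[s]^c$.

Let $V\subset\C^r$ be the summand of the target space that belongs to our block $L_\veps$. This block has full row rank at every point, so it has a polynomial right inverse. Hence $pq\in P\,\C[s]^c$ for all $q\in V$ and $p\in\C[s]$. For $\deg p<\veps$ we obtain
\[
\pi(q)(p)=\Xi(pq)=0 .
\]
This is impossible, because $\pi$ maps $V$ onto $\cC(L_\veps)_0\ne\{0\}$. So all column minimal indices are smaller than $2h$.

By Lemma \ref{l:blocks}(i), the form $(zw)^h$ now annihilates the modules of all blocks $L_\veps$ of $P$. By Lemma \ref{l:wide}, the other blocks are Jordan blocks at $0$ and $\infty$. The projections of the $e_a$ span the degree zero parts of their modules, so Lemma \ref{l:blocks}(ii) applies to them.
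\end{proof}

\section{Estimates for the minimal indices}\label{s:main}

For a wide pencil $P$ we define
\[
d=d(P):=\max_{Y\ne\emptyset}\frac{\delta(Y)}{m(Y)},
\]
with $d=0$ if there are no rows. For an arbitrary generic pencil, $d$ refers to the wide part. By Lemma \ref{l:wide}, this number is defined in terms of the bipartite graph alone.

\begin{lem}\label{l:halve}
Let $P$ be wide, $\tau\ge0$ and $h=\lfloor2\tau\rfloor+2$. Let $Y$ be a non-empty set of rows with $\delta(Y)\le\tau\,m(Y)$. Then there is $Y'\subset Y$ such that
\[
m(Y')<\tfrac12\,m(Y)
\]
and $(zw)^h$ annihilates the kernel of $\cC(P_Y)\to\cC(P_{Y'})$.
\end{lem}

\begin{proof}
Put $j=\lfloor2\tau\rfloor$. The column minimal indices of $P_Y$ have average at most $\tau$, so more than half of them are at most $j$. Hence the kernel vectors of $P_Y$ of degree $j$ span a space of dimension greater than $m(Y)/2$ over $\C(z,w)$.

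Let $W\subset\Gamma(Y)$ be the set of columns in which one of these vectors is non-zero, and let $Z$ be the set of rows in $Y$ adjacent to $W$. The pencil $P[Z,W]$ satisfies the assumptions of Proposition \ref{p:short}. It has full row rank and its kernel contains the vectors above. Therefore
\[
|W|-|Z|>\tfrac12\,m(Y).
\]
Put $Y'=Y\setminus Z$. Then $\Gamma(Y')\subset\Gamma(Y)\setminus W$, and so
\[
m(Y')\le m(Y)-(|W|-|Z|)<\tfrac12\,m(Y).
\]

The kernel of $\cC(P_Y)\to\cC(P_{Y'})$ is generated by the $e_a$ with $a\in Z$. The columns of $P_Y$ that belong to $W$ vanish outside $Z$. Thus this kernel is a homomorphic image of $\cC(P[Z,W])$, which is annihilated by $(zw)^h$.
\end{proof}

We can now prove the estimates announced in the introduction.

\begin{thm}\label{t:main}
Let $P$ be a generic pencil with $m\ge1$ column minimal indices, and put $\Lambda=\lceil\log_2(m+1)\rceil$. Then the following statements hold.
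\begin{itemize}
\item[\rm(i)] The largest column minimal index satisfies
\[
\tfrac12(d-3)\le\mu\le4(d+1)\Lambda .
\]
\item[\rm(ii)] Assume that $P$ has full row rank and no eigenvalues. Then
\[
d=\max_{Y\neq\emptyset}\frac{|Y|}{m(Y)}\le\mu .
\]
Moreover, the function $\Phi(t)=\max_Y\big(|Y|-t\,m(Y)\big)$ satisfies
\[
\Phi(t)\le D(t)\quad\text{and}\quad D\big((8t+4)\Lambda\big)\le2\Phi(t)
\]
for all integers $t\ge0$. The numbers $d$ and $\Phi(t)$ can be computed from the pattern in deterministic polynomial time.
\end{itemize}
\end{thm}

\begin{proof}
In (i) we may replace $P$ by its wide part. In (ii) the pencil is a direct sum of blocks $L_\veps$. The coefficients of its kernel vectors then span $\C^c$, so it is already wide.

Fix $\tau\ge0$ and put $h=\lfloor2\tau\rfloor+2$. Let $Y_0$ be the set of all rows, so that $m(Y_0)\le m$ and $\cC(P_{Y_0})=\cC(P)$. As long as $Y_i\ne\emptyset$ and $\delta(Y_i)\le\tau\,m(Y_i)$, let $Y_{i+1}\subset Y_i$ be the set provided by Lemma \ref{l:halve}. Non-empty sets have $m(Y)\ge1$, and $2^\Lambda>m$. So the process stops at some step $i\le\Lambda$, and
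\begin{equation}\label{e:stop}
Y_i=\emptyset\qquad\text{or}\qquad\delta(Y_i)>\tau\,m(Y_i).
\end{equation}
By induction, $(zw)^{ih}$ annihilates the kernel of $\cC(P)\to\cC(P_{Y_i})$. Hence multiplication by $(zw)^{ih}$, as a linear map on $\cC(P)_0=\C^r$, has rank at most $|Y_i|$. By Lemma \ref{l:blocks}(i) its rank is at least $D(2ih)$. Therefore
\begin{equation}\label{e:core}
D(2h\Lambda)\le D(2ih)\le|Y_i| .
\end{equation}

(i) Take $\tau=d$. Then \eqref{e:stop} gives $Y_i=\emptyset$, and \eqref{e:core} gives $\mu\le2h\Lambda\le4(d+1)\Lambda$. For the lower bound, note that each column of $P$ is reached by a kernel vector of degree $\mu$. By restriction the same holds for every $P_Y$. By Proposition \ref{p:short} the column minimal indices of $P_Y$ are at most $2\mu+3$, and so is their average $\delta(Y)/m(Y)$.

(ii) The pencil $P$ has full row rank at every point of $\C\cup\{\infty\}$, and $P_Y$ inherits this property. So $P_Y$ is a direct sum of $m(Y)$ blocks $L_\veps$, and $\delta(Y)=|Y|$. Since $\cC(P_Y)$ is a quotient of $\cC(P)$, Lemma \ref{l:blocks}(i) yields
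\[
D(t)=\dim\cC(P)_t\ge\dim\cC(P_Y)_t\ge|Y|-t\,m(Y).
\]
This proves $\Phi(t)\le D(t)$. The choice $t=\mu$ gives $d\le\mu$. Now take $\tau=2t$, so that $2h=8t+4$. In both cases of \eqref{e:stop} we have
\[
|Y_i|\le2\big(|Y_i|-t\,m(Y_i)\big)\le2\Phi(t),
\]
and \eqref{e:core} gives the remaining inequality.

Finally, for any rational $t\ge0$ the maximum of $(1+t)|Y|-t|\Gamma(Y)|$ is found by a minimum cut. Join a source to every row with capacity $1+t$, every row to its adjacent columns with infinite capacity, and every column to a sink with capacity $t$. The number $d$ is the least $t$ for which this maximum is zero. It is a fraction with numerator and denominator at most $c$, so it can be found by bisection.
\end{proof}

By \eqref{e:brun}, the inequalities for systems stated in the introduction are a special case of Theorem \ref{t:main}.

\section{Sharpness of the bound in Theorem \ref{t:main}}\label{s:sharp}

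A single path starting at an input has $d=\mu$. The following example shows that the upper bound is attained up to an absolute constant, for arbitrarily large $d$ and $m$.

\begin{ex}
Take a complete binary tree of height $g\ge1$ and direct all edges towards the root. Replace each edge by a path of length $\ell\ge1$. The $m=2^g$ leaves are the inputs, and all other vertices are states.

The matrix $A$ is nilpotent, and the rows of $[A,B]$ have non-empty, pairwise disjoint supports. Hence the generic system is controllable. The root has distance $g\ell$ from all inputs, so $\mu\ge g\ell$.

Let $Y$ be a connected set of states that contains exactly $b$ vertices of in-degree two. Its other vertices form at most $2b+1$ paths with at most $\ell-1$ vertices each. Thus $|Y|\le2\ell(b+1)$. Of the $|Y|+b$ edges ending in $Y$, exactly $|Y|-1$ start in $Y$. Every vertex has at most one outgoing edge, so $|\partial Y|=b+1$. For an arbitrary set of states, the boundary is the disjoint union of the boundaries of its components. Therefore $d\le2\ell$. A set consisting of one vertex of in-degree two and the interior vertices of its two incoming paths shows that $d\ge\ell-\frac12$. Altogether,
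\[
\ell-\tfrac12\le d\le2\ell\qquad\text{and}\qquad\mu\ge\tfrac12\,d\,\log_2m .
\]
\end{ex}

\section{Symbolic determinants and powers of generic matrices}\label{s:det}

We turn to the exact values of the indices. A \emph{symbolic matrix} is a matrix of affine forms with integer coefficients, and its rank is taken over the field of rational functions. We call it a \emph{label matrix} if each entry is either zero or a variable. The same variable may occur many times. The first lemma is a variant of Valiant's construction \cite{Va79}.

\begin{lem}\label{l:label}
From a square symbolic matrix one can construct, in polynomial time, a square label matrix of the same corank.
\end{lem}

\begin{proof}
Let $M$ be the given matrix. Using binary expansions, write each entry as a sum of terms $\pm2^ex$, where $x$ is a variable or $1$. We build an acyclic graph with a starting vertex for every column and a terminal vertex for every row. Denote these two sets of vertices by $V_0$ and $V_1$.

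For each term of $M_{ij}$, connect the $j$-th starting vertex to the $i$-th terminal vertex through new vertices as follows. First come $e$ diamonds in series, each consisting of two parallel paths of length two. They are followed by a path of length two if the sign is $+$, and of length three if it is $-$. One edge of this last path is labelled $x$, and all other edges are labelled $1$.

Let $G$ be the labelled adjacency matrix. From $(I+G)^{-1}=\sum_t(-G)^t$ we obtain $M=(I+G)^{-1}[V_1,V_0]$. Thus the kernel of $M$ is isomorphic to the space of vectors $u$ that vanish on $V_1$ and for which $(I+G)u$ vanishes outside $V_0$. This is the kernel of the square matrix obtained from $I+G$ by deleting the rows $V_0$ and the columns $V_1$. Its entries are $0$, $1$ and variables. By homogeneity, replacing every $1$ by one new variable does not change the rank.
\end{proof}

In a generic adjacency matrix each parameter occurs only once. In its powers, however, an edge can be used at many different times. The next proposition shows that this suffices to reproduce any pattern of repeated variables.

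\begin{prop}\label{p:power}
From an $n\times n$ label matrix $M$ one can construct, in polynomial time, an acyclic graph $G$, disjoint sets of vertices $\Sigma$ and $\Theta$ of equal size, distinct vertices $\theta_1,\dots,\theta_n\in\Theta$ and an integer $k\ge1$ of polynomial magnitude, with the following properties.
\begin{itemize}
\item[\rm(i)] No edge enters $\Sigma$. Every $\theta\in\Theta$ has a predecessor outside $\Sigma\cup\Theta$ whose only outgoing edge leads to $\theta$.
\item[\rm(ii)] For $I\subset\{1,\dots,n\}$ put $\Theta_I=\Theta\setminus\{\theta_i:i\notin I\}$, and let $M_I$ consist of the rows of $M$ with index in $I$. Then the generic adjacency matrix $A_G$ of $G$ satisfies
\[
|\Theta_I|-\rank A_G^k[\Theta_I,\Sigma]=|I|-\rank M_I .
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega$ be the set of positions of the non-zero entries of $M$, and write $M_{ij}=y_{\ell(i,j)}$ for $(i,j)\in\Omega$. Put $T=n+1$.

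We first define a graph $G_0$. It has vertices $u,u',v,v'$ and, for each variable $y_\ell$, two vertices $p_\ell,q_\ell$ together with the edges
\[
p_\ell\to q_\ell,\qquad p_\ell\to u,\qquad v'\to q_\ell .
\]
Denote the weights of these edges by $a_\ell,b_\ell,c_\ell$, in this order. For $j=1,\dots,n$ add a path of length $T-j$ from $u$ to $u'$, and for $i=1,\dots,n$ add a path of length $iT$ from $v$ to $v'$. All these paths have new interior vertices. Let $U_j$ and $V_i$ be the products of the weights along them.

An \emph{event} is a pair consisting of a vertex and a time. For $1\le i,j\le n$, and for $(i,j)\in\Omega$ in the case of double indices, consider the events
\begin{align*}
\gamma_j&=(v,\;j),&\gamma_{ij}&=(p_{\ell(i,j)},\;iT+j),\\
\rho_i&=(u',\;(i+1)T+1),&\rho_{ij}&=(q_{\ell(i,j)},\;iT+j+1).
\end{align*}
Let $H$ be the square matrix whose rows are indexed by the $\rho$'s and whose columns are indexed by the $\gamma$'s. Its entry for the row $(x',t')$ and the column $(x,t)$ is the sum of the weights of all walks in $G_0$ of length $t'-t$ from $x$ to $x'$. We compute its four blocks, using that $iT+j$ determines $i$ and $j$. We abbreviate $\ell=\ell(i,j)$.
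\begin{itemize}
\item There is no walk from $v$ to $u'$. So $H(\rho_i,\gamma_j)=0$.
\item The only walks from a vertex $p_{\ell'}$ to $q_\ell$ are the edges $p_\ell\to q_\ell$. So $H(\rho_{ij},\gamma_{i'j'})$ equals $a_\ell$ if $(i',j')=(i,j)$, and zero otherwise.
\item The walks from $v$ to $q_\ell$ have the lengths $i'T+1$. The equation $iT+j+1-j'=i'T+1$ forces $j'=j$ and $i'=i$. So $H(\rho_{ij},\gamma_{j'})$ equals $V_ic_\ell$ if $j'=j$, and zero otherwise.
\item The walks from $p_\ell$ to $u'$ have the lengths $1+T-j'$. The equation $(i'+1)T+1-iT-j=1+T-j'$ forces $i'=i$ and $j'=j$. So $H(\rho_{i'},\gamma_{ij})$ equals $b_\ell U_j$ if $i'=i$, and zero otherwise.
\end{itemize}
The block with rows $\rho_{ij}$ and columns $\gamma_{ij}$ is diagonal and invertible. Its Schur complement in $H$ has the entry
\[
-V_i\,U_j\,\frac{b_\ell c_\ell}{a_\ell}
\]
at $(i,j)\in\Omega$, and zeros elsewhere. The numbers $b_\ell c_\ell/a_\ell$ are algebraically independent. Up to a scaling of rows and columns, the Schur complement is therefore a generic value of $M$. Hence the rows $\rho_{ij}$, $(i,j)\in\Omega$, together with the rows $\rho_i$, $i\in I$, have rank $|\Omega|+\rank M_I$.

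Put $k=T^2+3$. For each column event $(x,t)$ attach to $G_0$ a new path of length $t$ ending in $x$, and let $\Sigma$ be the set of initial vertices of these paths. For each row event $(x,t)$ attach a new path of length $k-t\ge2$ starting in $x$, and let $\Theta$ be the set of their final vertices. Let $\theta_i$ be the one that belongs to $\rho_i$. The resulting graph $G$ is acyclic and satisfies (i). The matrix $A_G^k[\Theta,\Sigma]$ arises from $H$ by multiplying each row and each column by the weight of its new path. This proves (ii).
\end{proof}

\section{The exact values of the minimal indices}\label{s:exact}

\begin{thm}\label{t:universal}
Let $M$ be a square symbolic matrix of corank $\nu$. Without knowing $\nu$, one can construct in polynomial time an integer $k$ and an acyclic graph with $m$ inputs and $(k+1)m$ states whose generic system is controllable and whose pencil has the Kronecker form
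\[
L_k^{\oplus\nu}\oplus L_{k+1}^{\oplus(m-2\nu)}\oplus L_{k+2}^{\oplus\nu}.
\]
In particular, the controllability index is $k+1$ if $\det M\not\equiv0$, and it is $k+2$ otherwise.
\end{thm}

\begin{proof}
By Lemma \ref{l:label} we may assume that $M$ is a label matrix. Let $G,\Sigma,\Theta,k$ be as in Proposition \ref{p:power}, and let $X$ be the set of vertices of $G$ outside $\Sigma\cup\Theta$. We enlarge $G$ by new states as follows.
\begin{itemize}
\item For $\sigma\in\Sigma$ attach a path $\sigma=\sigma_0\to\sigma_1\to\dots\to\sigma_{k-1}$, and a new input with a single edge to $\sigma_0$.
\item For $x\in X$ attach a path $x_0\to\dots\to x_{k-1}\to x$, and a new input with a single edge to $x_0$.
\end{itemize}
There are $m=|\Sigma|+|X|$ inputs. Since $|\Theta|=|\Sigma|$, the number of states is $k|\Sigma|+|\Theta|+(k+1)|X|=(k+1)m$.

Up to non-zero factors, the columns of $\cK_j$ are the vectors $A^te_{\sigma_0}$ and $A^te_{x_0}$ with $t<j$. Let $j\ge k$ and $t<k$. No edge of $G$ enters $\sigma$, so the row $\sigma_t$ of $\cK_j$ has exactly one non-zero entry, and it lies in the column $A^te_{\sigma_0}$. Likewise the only non-zero entry of the row $x_t$ lies in the column $A^te_{x_0}$. Deleting these $km$ rows and $km$ columns lowers the rank by exactly $km$. The remaining rows are indexed by $X\cup\Theta$.

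For $j=k$ no column remains. For $j=k+1$ there remain the columns $A^ke_{x_0}$, which are non-zero multiples of $e_x$, and the columns $A^ke_\sigma$. Their rank is
\[
|X|+\rank A_G^k[\Theta,\Sigma]=m-\nu .
\]
For $j=k+2$ we also have the columns $A^{k+1}e_{x_0}$, which are non-zero multiples of $Ae_x$. By Proposition \ref{p:power}(i), these include a non-zero multiple of $e_\theta$ for every $\theta\in\Theta$. Consequently
\[
\rank\cK_k=km,\qquad\rank\cK_{k+1}=(k+1)m-\nu,\qquad\rank\cK_{k+2}=(k+1)m .
\]
So the system is controllable. By \eqref{e:brun} all indices lie between $k$ and $k+2$, exactly $m-\nu$ of them are at least $k+1$, and exactly $\nu$ of them equal $k+2$.
\end{proof}

For output controllability, a single input is enough.

\begin{prop}\label{p:single}
From an $n\times n$ label matrix $M$ one can construct, in polynomial time, an acyclic graph with one input, a set $O$ of states and further states $\theta_1,\dots,\theta_n$ such that, for every $I\subset\{1,\dots,n\}$, the set
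\[
O\cup\{\theta_i:i\in I\}
\]
is output controllable if and only if the rows of $M_I$ are linearly independent.
\end{prop}

\begin{proof}
Take the data of Proposition \ref{p:power} and write $\Sigma=\{\sigma^1,\dots,\sigma^g\}$. Let $L$ be the sum of $k$ and the number of vertices of $G$, so that $A_G^L=0$. Add a path of new states
\[
o_0\to o_1\to\dots\to o_{(g+1)L-1},
\]
the edges $o_{jL-1}\to\sigma^j$ for $j=1,\dots,g$, and an input with a single edge to $o_0$.

The columns of the controllability matrix are non-zero multiples of the vectors $A^te_{o_0}$. They vanish for $t\ge(g+1)L$. The row $o_t$ has its only non-zero entry in the column with index $t$. For $1\le j\le g$, the part of $A^{jL+k}e_{o_0}$ that lies in $G$ is a non-zero multiple of $A_G^ke_{\sigma^j}$. Indeed, a walk of length $jL+k$ from $o_0$ cannot enter $G$ at a later vertex of $\Sigma$, since $k<L$, nor at an earlier one, since $A_G^L=0$.

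Let $O'$ consist of all $o_t$ with $t\notin\{L+k,2L+k,\dots,gL+k\}$. The rows $O'\cup\Theta_I$ of the controllability matrix then have rank
\[
|O'|+\rank A_G^k[\Theta_I,\Sigma].
\]
By Proposition \ref{p:power}(ii), the set $O=O'\cup\Theta_\emptyset$ has the required property.
\end{proof}

\begin{thm}\label{t:equiv}
Each of the following problems is equivalent to SDIT under deterministic polynomial-time reductions.
\begin{itemize}
\item[\rm(i)] Given integer pencils $P_0,Q_1,\dots,Q_q$ with $\rank Q_i=1$, compute the generic column minimal indices of \eqref{e:family}.
\item[\rm(ii)] Given the graph of a controllable generic system and an integer $t$, decide whether the controllability index is at most $t$.
\item[\rm(iii)] Given the graph of a generic system and a set of states, decide whether this set is output controllable.
\end{itemize}
This remains true if {\rm(i)} is restricted to zero patterns, {\rm(ii)} to acyclic graphs, and {\rm(iii)} to acyclic graphs with one input.
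\end{thm}

\begin{proof}
SDIT reduces to the restricted forms of (i) and (ii) by Theorem \ref{t:universal}. It reduces to the restricted form of (iii) by Lemma \ref{l:label} and Proposition \ref{p:single} with $I=\{1,\dots,n\}$.

For the converse, note that an $r\times c$ symbolic matrix $M$ has rank at least $\varrho$, where $\varrho\le\min\{r,c\}$, if and only if
\[
\det\begin{bmatrix}M&X_1\\X_2&0\end{bmatrix}\not\equiv0 .
\]
Here $X_1$ and $X_2$ are matrices of new variables of sizes $r\times(r-\varrho)$ and $(c-\varrho)\times c$. So it suffices to express the three problems by ranks of symbolic matrices of polynomial size.

For (i) this is done by \eqref{e:ker} with $t=0,\dots,r$. For (ii) and (iii) we may assume $t\le n$. The kernel of the submatrix of $\cK_t$ with rows $O$ is isomorphic to the solution space of the linear system
\[
\xi_0=0,\qquad\xi_{i+1}=A\xi_i+Bu_i\quad(0\le i<t),\qquad\xi_t|_O=0,
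\]
and the coefficient matrix of this system is symbolic.
\end{proof}

Criteria of Hall type provide a short certificate in the negative case, such as a set of vertices with too few neighbours. Kabanets and Impagliazzo \cite{KI04} proved the following: if the set of identically vanishing symbolic determinants belongs to $\mathsf{NP}$, then $\mathsf{NEXP}\not\subset\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size. Our reductions to (ii) and (iii) map vanishing determinants exactly to the negative instances. This gives the next statement.

\begin{cor}
Assume that the negative instances of problem {\rm(ii)}, or of problem {\rm(iii)}, in Theorem \ref{t:equiv} have certificates that can be verified in deterministic polynomial time. Then $\mathsf{NEXP}\not\subset\mathsf{P/poly}$ or the permanent has no arithmetic formulas of polynomial size.
\end{cor}

Criteria by disjoint paths can be excluded unconditionally.

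\begin{cor}
There is an acyclic graph with one input for which no finite directed graph $\widetilde G$ with distinguished sources has the following property: the states are among the vertices of $\widetilde G$, and a set of states is output controllable if and only if it can be reached from the sources by vertex-disjoint paths.
\end{cor}

\begin{proof}
Let the rows of a $7\times3$ matrix be the non-zero vectors in $\{0,1\}^3$. Add four zero columns, multiply by a variable, and apply Proposition \ref{p:single}. The output controllable sets are the independent sets of a matroid. Contracting $O$ and restricting to $\theta_1,\dots,\theta_7$ gives the non-Fano matroid, which is not representable in characteristic two. If $\widetilde G$ existed, our matroid would be a gammoid. But minors of gammoids are gammoids, and gammoids are representable over every infinite field; see \cite{Ox11} for these facts.
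\end{proof}

\section{Singular chains of linear relations}\label{s:rel}

Let $P=zE-wF$ and $R=E^{-1}F=\{(x,y):Fx=Ey\}$. Adding zero rows to $P$ does not change $R$. If $P$ has more rows than columns, we can add zero columns and account for them separately. So the description of \eqref{e:weyr} for square pencils in \cite[Section 8]{LMPTW} applies. It states that
\begin{equation}\label{e:split}
\dim\frac{N(R^{j+1})}{N(R^j)}=\omega_{j+1}+\#\{i:\veps_i\ge j\},
\end{equation}
where $\omega_{j+1}$ is the number of Jordan blocks at $0$ of size at least $j+1$.

\begin{cor}
Let $R$ be the linear relation of a generic pencil with $m\ge1$ column minimal indices.
\begin{itemize}
\item[\rm(i)] For $j>4(d+1)\Lambda$ the dimension in \eqref{e:split} equals $\omega_{j+1}$.
\item[\rm(ii)] Computing the dimension in \eqref{e:split} from the zero pattern and $j$ is polynomial-time equivalent to SDIT.
\end{itemize}
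\end{cor}

\begin{proof}
Statement (i) follows from Theorem \ref{t:main}. For the pencil of Theorem \ref{t:universal} and $j=k+2$, the dimension in \eqref{e:split} is $\nu$. Conversely, $N(R^j)$ is the image of the space of chains $(x_{j-1},\dots,x_0,0)$ of $R$ under the projection onto the first entry. Its dimension is therefore a difference of two nullities of symbolic matrices, and we may assume $j\le c+1$.
\end{proof}

Finally, we compare Theorem \ref{t:main} with \cite{Po92}. Let the weights of a controllable generic system vary independently from one time step to the next, and let $\kappa$ be the least number of steps in which every state can then be reached from zero. This is the number computed by disjoint paths in the time-expanded graph. Specializing the weights gives $\kappa\le\mu$, and it is shown in \cite{Po92} that the inequality can be strict. After $\kappa$ steps, the values on a set $Y$ of states are linear functions of the $\kappa|\partial Y|$ earlier values on $\partial Y$. Hence $d\le\kappa$, and Theorem \ref{t:main} yields
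\[
\kappa\le\mu\le4(\kappa+1)\lceil\log_2(m+1)\rceil .
\]
So the gap found in \cite{Po92} is at most a logarithmic factor, while by Theorem \ref{t:equiv} closing it exactly is as hard as testing arbitrary symbolic determinants. The example in Section \ref{s:sharp} shows that the logarithm is needed in the comparison with $d$. We do not know whether it is needed in the comparison with $\kappa$.

\end{document}
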